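\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exam}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}

\title{The $\epsilon$-Capacity Region of the Slow Fading Downlink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base station sends independent messages to $K$ users over slow fading channels, and user $k$ tolerates a decoding error probability $\epsilon_k$. We determine exactly which rates, error probabilities and powers are achievable by arbitrary codes. The result holds for every fading law, every $K$ and any transmitter knowledge of the channel gains. It extends to a multi-antenna base station under isotropic fading and an average power constraint.

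Superposition coding with a random layer order is optimal. The outage capacity region commonly used as the benchmark for non-orthogonal multiple access corresponds to one fixed order, and it can be strictly smaller. For $K$ Rayleigh users with equal statistics and demands, it overstates the required power by a factor that tends to $K$ at high rate and high reliability.

We then solve two further models asymptotically. For a multi-antenna base station and arbitrary fading densities that are continuous and positive at the origin, we find the least power at high reliability. For statistically identical users on block fading and MIMO channels at high SNR, we show that the only constraint is that $\sum_k\epsilon_k$ cover the single-user outage probability of the sum rate.
\end{abstract}

\section{Introduction}

In downlink non-orthogonal multiple access (NOMA), the base station often knows only the statistics of channels that stay constant over a codeword. Errors are then unavoidable, and each user specifies how often it can accept one. A scheme is judged by its distance from the best possible tradeoff among rates, power and error probabilities.

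Qiu \cite{Qiu} showed that lattice partitions come within a constant gap of the usual benchmarks without successive interference cancellation (SIC), on static channels and under slow fading. The static case was revisited in \cite{ShaoQiu}. The slow fading benchmark, quoted in \cite[Theorem 6.1]{Qiu}, is the outage capacity region of Zhang, Kotagiri and Laneman \cite{ZKL09}. One replaces each gain by its $\epsilon_k$-quantile and takes the capacity region of the resulting Gaussian broadcast channel. For the block fading and multi-antenna downlinks of \cite[Chapter 7]{Qiu}, performance is measured by diversity and coding gain, with no capacity benchmark.

\subsection{Problem Statement}

We ask for the $\epsilon$-capacity region, that is, for everything achievable when the only requirement is that user $k$ fail with probability at most $\epsilon_k$. The slow fading downlink is a mixed broadcast channel, and it was noted in \cite{ZKL07} that no computable characterization of this region was available. The single-user problem is well understood \cite{YDKP}. Han and Yagi recently treated the mixed Gaussian multiple-access channel \cite{HanYagi}. For the downlink, Li and Goldsmith \cite{LiGold} found the outage capacity regions with perfect channel state information (CSI) at the transmitter. To our knowledge, the $\epsilon$-capacity region without it has remained open.

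The difficulty is that a code need not have a fixed set of fading states in which a given user decodes. That set may depend on all the messages, and the encoder can use this dependence to move errors from one user to another. A converse therefore has to be proved message by message.

\subsection{Main Contributions}

\begin{itemize}
\item We characterize the $\epsilon$-capacity region by a family of linear inequalities (Theorem~\ref{th:main}). With one transmit antenna, the result covers all fading laws, arbitrary transmitter side information, and both average and peak power constraints. With several transmit antennas, it covers isotropic fading under an average power constraint.
\item We show that the quantile formula is not the limit for the probability of error. For two identical users it is strictly beaten at every error level (Example~\ref{ex:strict}). The power loss can be arbitrarily large as $K$ grows (Example~\ref{ex:ray}).
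\item We find the least power at high reliability for non-isotropic fading, including correlated Rayleigh and Rician channels (Theorem~\ref{th:rel}). This also shows when a fixed layer order is asymptotically optimal.
\item We find the high-SNR limit of the region for statistically identical users on block fading and MIMO channels (Theorem~\ref{th:mimo}).
\end{itemize}

Several tools are borrowed. Randomizing between transmission modes is standard in outage power control \cite{CTB,LiGold}. Giving all users the same channel direction in a converse is due to Jafar and Goldsmith \cite{JG}. Lemma~\ref{lem:subset} combines Bergmans' entropy power argument \cite{Berg} with reverse hypercontractivity, in the manner of Liu, van Handel and Verd\'u \cite{LvHV}. The two-user strong converse without fading is due to Fong and Tan \cite{FongTan}. The new step is Lemma~\ref{lem:msg}, which attaches a superposition power allocation to almost every individual codeword of an arbitrary code.

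\section{System Model}\label{sec:model}

Let $\KK=\mathbb{R}$ and $\kappa=2$, or let $\KK=\mathbb{C}$ and $\kappa=1$. Logarithms are to base 2. The base station has $M$ antennas and sends a matrix $\bX\in\KK^{M\times n}$. User $k\in\{1,\ldots,K\}$ receives
\begin{equation}
\by_k=\bh_k^{H}\bX+\bz_k ,
\end{equation}
where $\bz_k$ has i.i.d.\ standard Gaussian entries, circularly symmetric if $\KK=\mathbb{C}$. The random vector $\bh_k\in\KK^M$ is constant over the codeword and is known to user $k$. We call $g_k=\|\bh_k\|^2/M$ the \emph{gain}.

The base station observes side information $T$, a random element of a standard Borel space that may be correlated with the channels. Statistical CSI is the case of constant $T$. Other choices give quantized or perfect knowledge of the gains. The converse allows the users to know $T$, and the scheme does not need them to.

The messages $w_k\in\{1,\ldots,N_k\}$ are uniform and independent of each other and of $(T,\bh_1,\ldots,\bh_K)$. The codeword $\bX$ is a function of $w=(w_1,\ldots,w_K)$ and $T$. A code has \emph{average power} $P$ if $\E\|\bX\|_F^2\le nP$, which is the constraint used in \cite{Qiu}. It has \emph{peak power} $P$ if $\|\bX\|_F^2\le nP$ for every $w$ and $T$.

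\begin{defi}
Let all $R_k>0$. The triple $(R,\epsilon,P)$ is \emph{achievable} if, for every $\delta>0$ and all large $n$, there is a code with power $P+\delta$ such that, for every $k$,
\[
N_k\ge2^{n(R_k-\delta)},\qquad \PP\{\hat w_k\ne w_k\}\le\epsilon_k+\delta .
\]
\end{defi}

The set of achievable triples is closed by this definition.

\begin{defi}
The fading is \emph{isotropic} if there is a law $\nu$ on the unit sphere of $\KK^M$ with the following two properties. First, $\int\theta\theta^H\,d\nu(\theta)=\bI/M$. Second, for each $k$ and conditionally on $T$, we can write $\bh_k=\sqrt{Mg_k}\,\theta_k$ with $\theta_k\sim\nu$ independent of $g_k$.
\end{defi}

This includes i.i.d.\ Rayleigh fading with arbitrary user-dependent path loss and shadowing, when $T$ depends only on the gains. For $M=1$ it is no restriction, because each user can remove its phase. For $M=1$, users with several antennas are also covered, through maximal-ratio combining.

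\section{Proposed Scheme: Superposition with a Random Layer Order}

Put $s_k=2^{\kappa R_k}-1$. An \emph{order} is a permutation $\pi$ of the users, with $\pi(1)$ in the top layer. Define
\begin{equation}\label{eq:psi}
c^{\pi}_{\pi(i)}=s_{\pi(i)}\prod_{j<i}(1+s_{\pi(j)}),\qquad
\Psi(\tau)=\min_{\pi}\sum_{k=1}^K c_k^{\pi}\tau_k,\qquad \tau\in[0,\infty)^K .
\end{equation}
We call $\tau$ a \emph{mode}. Its entry $\tau_k$ is the largest equivalent noise variance $1/g_k$ that user $k$ is meant to tolerate, and $\tau_k=0$ means that user $k$ is dropped.

Suppose that user $i$ is directly above user $j$. Swapping them changes $\sum_kc_k^\pi\tau_k$ by a positive multiple of $\tau_i-\tau_j$. Hence
\begin{equation}\label{eq:sort}
\pi\text{ attains the minimum in \eqref{eq:psi}}\iff \tau_{\pi(1)}\ge\cdots\ge\tau_{\pi(K)} .
\end{equation}
The function $\Psi$ is continuous, nondecreasing and homogeneous of degree one, and $\Psi(\tau)\ge s_k\tau_k$. Every order has $\sum_kc_k^\pi=S$, where $S=2^{\kappa\sum_kR_k}-1$.

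A \emph{policy} chooses one of finitely many modes as a function $\tau(T,U)$. Here $U$ is uniform on a finite set and independent of $T$ and the channels.

\subsection{Encoding}

We take $U$ to be a part of the message $w_1$, so the encoder is deterministic and no shared randomness is needed. A preamble of length $O(\sqrt n)$ carries $U$ and the index of the mode. It uses binary repetition from each antenna in turn.

Given the mode, relabel the users so that $\tau_1\ge\cdots\ge\tau_K$, and set
\[
p_k=s_k\Big(\tau_k+\sum_{j>k}p_j\Big),\qquad k=K,\ldots,1 .
\]
Then $\sum_kp_k=\Psi(\tau)$. User $k$ has a codebook of rate $R_k-\delta$ whose codewords are matrices with i.i.d.\ Gaussian entries of variance $p_k/M$. The base station sends the sum of the $K$ codewords. If the energy of the sum exceeds $n(\Psi(\tau)+\delta)$, it sends zero instead.

\subsection{Decoding}

User $k$ reads the preamble and then decodes layers $1,\ldots,k$ in turn.

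\begin{prop}\label{pr:ach}
Consider any fading law and any policy, and let $\epsilon_k=\PP\{\tau_kg_k<1\}$. Then $(R,\epsilon,P)$ is achievable with average power $P=\E\Psi(\tau)$, and with peak power $P=\max\Psi(\tau)$.
\end{prop}

\begin{proof}
Fix a channel with $\tau_kg_k\ge1$. Then $\bh_k\neq0$, so the preamble is decoded with probability tending to one. For $j\le k$ we have $1/g_k\le\tau_j$. Layer $j$ is therefore received with signal-to-interference-plus-noise ratio
\[
\frac{p_j}{1/g_k+\sum_{i>j}p_i}\ge s_j .
\]
Averaged over the codebooks, the error probability tends to zero. So does the probability that the energy limit is exceeded. By dominated convergence, the codebook average of
\[
\sum_k\PP\{\hat w_k\ne w_k,\ \tau_kg_k\ge1\}
\]
tends to zero. Hence some sequence of codebooks has the same property.
\end{proof}

\begin{remark}
For $M=1$, a mode is an operating point of a scalar Gaussian broadcast channel. With shared dithers it can be implemented by nested lattice precoding \cite{ZSE}, as in the blind dirty paper coding of \cite{ZKL07}. Each user then decodes only its own code, so the limits below do not require SIC. Rate-one orthogonal designs \cite{TJC} extend this to all $M$ when $\KK=\mathbb{R}$, and to $M=2$ when $\KK=\mathbb{C}$.
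\end{remark}

\section{Analysis of the $\epsilon$-Capacity Region}

\subsection{Main Result}

Let $G_k(\tau_k\,|\,T)=\PP\{\tau_kg_k<1\,|\,T\}$. As a function of $\tau_k$, it is nonincreasing and right-continuous, hence lower semicontinuous, and it equals 1 at 0. In particular, the minima below are attained.

\begin{theo}\label{th:main}
\textup{(a)} Let the fading be isotropic. Then $(R,\epsilon,P)$ is achievable under the average power constraint if and only if, for all $\lambda\in[0,\infty)^K$,
\begin{equation}\label{eq:avg}
P+\sum_k\lambda_k\epsilon_k\ \ge\ \E\Big[\min_\pi\sum_k\min_{\tau_k\ge0}\big\{c_k^\pi\tau_k+\lambda_kG_k(\tau_k\,|\,T)\big\}\Big].
\end{equation}
\textup{(b)} Let $M=1$. Then $(R,\epsilon,P)$ is achievable under the peak power constraint if and only if, for all $\lambda\in[0,\infty)^K$,
\begin{equation}\label{eq:peak}
\sum_k\lambda_k\epsilon_k\ \ge\ \E\Big[\min_{\tau:\,\Psi(\tau)\le P}\ \sum_k\lambda_kG_k(\tau_k\,|\,T)\Big].
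\end{equation}
\end{theo}

\begin{remark}\label{rem:fixed}
Under statistical CSI, a single mode achieves the triples for which
\begin{equation}\label{eq:fixed}
\Psi(\tau)\le P\quad\text{and}\quad G_k(\tau_k)\le\epsilon_k\ \text{ for all }k,\qquad\text{for some }\tau .
\end{equation}
We call this the \emph{fixed-order region}. It is the region of \cite{ZKL09} and \cite[Theorem 6.1]{Qiu}. Theorem~\ref{th:main} says that, for fixed rates, the $\epsilon$-capacity region is its closed convex hull. The hull is taken in $(\epsilon,P)$ in case (a) and in $\epsilon$ in case (b).
\end{remark}

The converse rests on the following lemma, which is proved in Appendix~\ref{app}. It concerns a scalar channel. The lemma is stated for measures of mass at most one because Section~\ref{sec:rel} needs this generality.

\begin{lemm}\label{lem:msg}
Fix $R$, $B>0$ and $\delta\in(0,1)$. There are $\delta_0>0$ and $n_0$, depending only on $(R,B,\delta)$, with the following property.

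Let $n\ge n_0$ and $N_k\ge2^{n(R_k-\delta_0)}$, and let $w\mapsto\bv(w)\in\KK^n$ be any map. Suppose that user $k$ observes $g$ and $\sqrt g\,\bv(w)+\bz$, and that its possibly randomized decoder outputs $w_k$ with probability $\sigma_k(w,g)$. Let $m_1,\ldots,m_K$ be measures on $[0,\infty)$, each of mass at most one.

Then for all but a fraction $\delta$ of the tuples $w$, either $\|\bv(w)\|^2>nB$, or there is a mode $\tau=\tau(w)$ such that
\begin{equation}\label{eq:msg}
\Psi(\tau)\le\frac{\|\bv(w)\|^2}{n}+\delta,\qquad
\int_{\{g:\,\tau_kg<1\}}\sigma_k(w,g)\,dm_k(g)\le\delta\quad\text{for all }k .
\end{equation}
\end{lemm}

In words, the energy of almost every codeword pays for some mode, and no user decodes that codeword at gains below the thresholds of that mode.

\subsection{Proof of the Converse}\label{sec:conv}

Fix $\lambda$ and put $\Lambda=\sum_k\lambda_k$. The quantity inside the expectation in \eqref{eq:avg} equals $\phi(T)$, where
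\[
\phi(t)=\min_\tau\Big\{\Psi(\tau)+\sum_k\lambda_kG_k(\tau_k\,|\,t)\Big\}.
\]
Taking $\tau=0$ shows that $\phi(t)\le\Lambda$.

\emph{1) Average power.} Take $\delta\in(0,1)$ and $B=\Lambda+1$, and consider a code whose size and length satisfy Lemma~\ref{lem:msg}. Fix $T=t$ and a unit vector $\theta$, and set
\[
\bv(w)=\sqrt M\,\theta^H\bX(w,t).
\]
Conditionally on $T=t$ and $\theta_k=\theta$, user $k$ receives $\sqrt{g_k}\,\bv(w)+\bz_k$. Apply the lemma with $m_k$ the law of $g_k$ given $T=t$. Let $e_k(w)$ be the conditional error probability of user $k$.

If \eqref{eq:msg} holds, then $e_k(w)\ge G_k(\tau_k\,|\,t)-\delta$, and therefore
\begin{equation}\label{eq:pt}
\frac{\|\bv(w)\|^2}{n}+\sum_k\lambda_ke_k(w)\ge\phi(t)-\delta(1+\Lambda).
\end{equation}
If $\|\bv(w)\|^2>nB$, then \eqref{eq:pt} holds because $\phi(t)\le\Lambda$. For the exceptional tuples, the left side is nonnegative. Its average over $w$ is thus at least $\phi(t)-\delta(1+2\Lambda)$.

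Now average over $\theta\sim\nu$ and over $T$. Isotropy gives $\int\|\bv(w)\|^2d\nu=\|\bX(w,t)\|_F^2$. Every user has the same direction law $\nu$, so the average of $e_k(w)$ is the error probability of user $k$. We obtain
\begin{equation}\label{eq:lag}
\frac1n\E\|\bX\|_F^2+\sum_k\lambda_k\PP\{\hat w_k\ne w_k\}\ge\E\phi(T)-\delta(1+2\Lambda).
\end{equation}
Since $\delta$ is arbitrary, every achievable triple satisfies \eqref{eq:avg}.

\emph{2) Peak power.} Let $M=1$ and
\[
V(p\,|\,t)=\min_{\Psi(\tau)\le p}\sum_k\lambda_kG_k(\tau_k\,|\,t).
\]
Take $B=P+1$ and a sufficiently long code with peak power $P+\delta$. Every non-exceptional $w$ has a mode satisfying \eqref{eq:msg}, and this mode has $\Psi(\tau)\le P+2\delta$. The same averaging gives
\[
\sum_k\lambda_k\PP\{\hat w_k\ne w_k\}\ge\E V(P+2\delta\,|\,T)-2\delta\Lambda .
\]
The sublevel sets of $\Psi$ are compact and each $G_k$ is lower semicontinuous. Hence $V(P+2\delta\,|\,t)$ increases to $V(P\,|\,t)$ as $\delta\downarrow0$. Monotone convergence yields \eqref{eq:peak}.

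\subsection{Proof of Achievability}

\emph{1) Average power.} Consider the vectors $(P,\epsilon)$ that are componentwise at least $\big(\E\Psi(\tau),(\PP\{\tau_kg_k<1\})_k\big)$ for some policy. Let $\mathcal C\subset[0,\infty)^{K+1}$ be the closure of this set. Its points are achievable by Proposition~\ref{pr:ach}. It is convex, because $U$ can mix two policies in any rational proportion.

Enumerate the rational modes, starting with $0$. Let the $j$th policy pick, for each $t$, the mode among the first $j$ that minimizes $\Psi(\tau)+\sum_k\lambda_kG_k(\tau_k\,|\,t)$. By right-continuity, the minimum decreases to $\phi(t)$ as $j\to\infty$. Dominated convergence gives
\begin{equation}\label{eq:inf}
\inf_{\mathcal C}\,(P+\lambda\cdot\epsilon)\le\E\phi(T).
\end{equation}

Suppose that $(P,\epsilon)\notin\mathcal C$. Strict separation gives $(\mu,\lambda)$ such that $\mu P+\lambda\cdot\epsilon$ is less than the infimum of the same linear form over $\mathcal C$. We have $(\mu,\lambda)\ge0$, since $\mathcal C$ is closed under increasing any coordinate. Increasing $\mu$ slightly preserves the strict inequality, so we may normalize to $\mu=1$. By \eqref{eq:inf}, the inequality \eqref{eq:avg} then fails.

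\emph{2) Peak power.} Fix $\delta>0$ and use only rational modes with $\Psi(\tau)<P+\delta$. The resulting closed convex set of error vectors satisfies $\inf\lambda\cdot\epsilon\le\E V(P\,|\,T)$, by the same approximation. It therefore contains every $\epsilon$ satisfying \eqref{eq:peak}. Letting $\delta\downarrow0$ completes the proof of Theorem~\ref{th:main}. \hfill$\blacksquare$

\begin{remark}
Lemma~\ref{lem:msg} also explains the role of the fixed-order region. Let $M=1$, with statistical CSI and peak power. Suppose that a deterministic encoder must meet the targets $\epsilon_k$ for \emph{every} message tuple. Applying \eqref{eq:msg} to one non-exceptional tuple and letting $\delta\downarrow0$ gives \eqref{eq:fixed}. Thus a deterministic encoder can exceed the region of \cite{ZKL09} only because errors are averaged over the messages.
\end{remark}

\section{Extension to Non-Isotropic Fading}\label{sec:rel}

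We now drop isotropy and assume statistical CSI. Each $\bh_k$ has a density $f_k$ on $\KK^M$ that is continuous and positive at the origin. The users may, for example, have different Rician means and different nonsingular covariance matrices. Put
\[
d=\frac M\kappa,\qquad\beta=\frac d{d+1},\qquad a_k=\lim_{r\downarrow0}\frac{\PP\{g_k<r\}}{r^{d}}\in(0,\infty).
\]
Let $\mathcal P$ be the convex hull of the vectors $y^\pi=\big((c_k^\pi)^\beta\big)_{k=1}^K$. For $e\in(0,\infty)^K$, define
\[
J(y)=\sum_k(a_k/e_k)^{1/d}\,y_k^{1/\beta}.
\]

\begin{theo}\label{th:rel}
Let $P^*(\epsilon)$ be the least power for which $(R,\epsilon,P)$ is achievable, under either power constraint. Then
\begin{equation}\label{eq:rel}
\lim_{t\downarrow0}t^{1/d}P^*(te)=\min_{y\in\mathcal P}J(y).
\end{equation}
\end{theo}

A single mode needs $\tau_k\sim(a_k/(te_k))^{1/d}$, so the corresponding limit for the fixed-order region is $\min_\pi J(y^\pi)$. The true limit minimizes the same strictly convex function over the whole polytope instead of over its vertices. Since our scheme uses white inputs, statistical beamforming gives no gain in this limit.

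\begin{proof}
Let $y^*=\sum_\pi\omega_\pi y^\pi$ minimize $J$, where $\omega$ is a probability vector. Put $L=J(y^*)$ and $A_k=(a_ky_k^*/e_k)^{1/d}>0$. Since $1/\beta=1+1/d$, we have $L=A\cdot y^*$ and $\nabla J(y^*)=A/\beta$. First-order optimality gives
\begin{equation}\label{eq:foc}
A\cdot y^\pi\ge L\quad\text{for all }\pi,\qquad\text{with equality if }\omega_\pi>0 .
\end{equation}

\emph{1) Achievability with peak power.} Fix $\delta>0$. With probability $\omega_\pi$, use the mode
\[
\tau_k^\pi=(1+\delta)\,t^{-1/d}A_k(c_k^\pi)^{\beta-1}.
\]
By \eqref{eq:foc}, each mode in use has $\Psi(\tau^\pi)\le\sum_kc_k^\pi\tau_k^\pi=(1+\delta)t^{-1/d}L$. Because $d(1-\beta)=\beta$, as $t\downarrow0$ we have
\[
\sum_\pi\omega_\pi\PP\{\tau_k^\pi g_k<1\}\sim\frac{t\,a_ky_k^*}{(1+\delta)^dA_k^{d}}=\frac{te_k}{(1+\delta)^d}.
\]
The slack allows us to replace $\omega$ by a nearby rational vector with the same support. Proposition~\ref{pr:ach} gives $\limsup t^{1/d}P^*(te)\le(1+\delta)L$.

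\emph{2) Converse with average power.} Fix $\delta\in(0,1)$. Choose $r_0>0$ such that $f_k\ge(1-\delta)f_k(0)$ on $\{\|\bh\|^2<Mr_0\}$ for all $k$. The law of $\bh_k$ then dominates a product measure. Under that measure the direction is uniform, and the gain has the measure $m_k$ given by
\[
m_k([0,r))=(1-\delta)a_k\min\{r,r_0\}^d .
\]
Counting errors only under this smaller measure can only lower the error probability. The proof of \eqref{eq:lag} applies unchanged, with $m_k(\{g:\tau_kg<1\})$ in place of $G_k$. It gives
\begin{equation}\label{eq:sub}
P^*(te)+t\,\lambda\cdot e\ge\min_\pi\sum_k\inf_{\tau_k>0}\big\{c_k^\pi\tau_k+\lambda_k(1-\delta)a_k\min\{\tau_k^{-d},r_0^d\}\big\}.
\end{equation}
Choose $\lambda_k=t^{-1/\beta}A_k^{d+1}/(da_k)$. Then $t\,\lambda\cdot e=t^{-1/d}L/d$.

For $b,c>0$ we have $\inf_{\tau>0}(c\tau+b\tau^{-d})=\beta^{-1}(db)^{1-\beta}c^\beta$. The branch $\tau_k^{-d}$ in \eqref{eq:sub} therefore has the value
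\[
\beta^{-1}(1-\delta)^{1-\beta}\,t^{-1/d}A_ky_k^\pi .
\]
The branch $r_0^d$ has a value of order $t^{-1-1/d}$, which is larger for small $t$. Using \eqref{eq:foc}, we conclude that
\[
\liminf_{t\downarrow0}t^{1/d}P^*(te)\ge L\Big(\frac{(1-\delta)^{1-\beta}}{\beta}-\frac1d\Big).
\]
Let $\delta\downarrow0$ in both parts, and recall that $1/\beta-1/d=1$.
\end{proof}

\begin{remark}
Suppose that all rates equal $R_0$. An order $\pi$ is asymptotically optimal exactly when $y^\pi$ satisfies \eqref{eq:foc}. With equal rates, the entries of $y^\pi$ increase strictly from the top layer down, and they are the same numbers for every order. So the condition is that $A_k=(a_k/e_k)^{1/d}(c_k^\pi)^{1-\beta}$ be nonincreasing along $\pi$. Equivalently,
\[
\Big(\frac{a_{\pi(i)}}{e_{\pi(i)}}\Big)^{1/d}\ge2^{\kappa R_0/(d+1)}\Big(\frac{a_{\pi(i+1)}}{e_{\pi(i+1)}}\Big)^{1/d},\qquad i=1,\ldots,K-1 .
\]
Thus the fixed-order region is asymptotically tight if and only if consecutive quantile gains are separated by a factor of at least $2^{\kappa R_0/(d+1)}$.
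\end{remark}

\section{Extension to Block Fading and MIMO}

Now let user $k$ receive $\bH_k\bX+\mathbf Z_k$, with statistical CSI and a peak power constraint. The matrices $\bH_k\in\KK^{N\times M}$ have a common law and have rank $M$ almost surely. A diagonal $\bH_k$ models coding over $M$ fading blocks, as in \cite[Chapter 7]{Qiu}. Write $\mathbf W=\bH_1^H\bH_1$, and assume that $D=\kappa^{-1}\log\det\mathbf W$ has a continuous distribution function $F$.

\begin{theo}\label{th:mimo}
Let $P\to\infty$, with every $R_k(P)\to\infty$ and
\[
\sum_kR_k(P)-\frac M\kappa\log\frac PM\to q\in\mathbb{R}.
\]
\textup{(a)} If $(R(P),\epsilon(P),P)$ is achievable, then $\liminf\sum_k\epsilon_k(P)\ge F(q)$.

\noindent\textup{(b)} If all $\epsilon_k>0$ and $\sum_k\epsilon_k>F(q)$, then $(R(P),\epsilon,P)$ is achievable for all large $P$.
\end{theo}

The users therefore pool their error allowances. The sum rate is that of a single user with outage probability $\sum_k\epsilon_k$.

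\begin{proof}
(a) Let one receiver with channel $\bH_1$ run all $K$ decoders. The channel laws agree, so it recovers the whole tuple $w$ with error probability at most the sum of the $K$ error probabilities.

For a fixed channel, let
\[
C(\mathbf W,P)=\max_{\mathbf Q\succeq0,\ \operatorname{tr}\mathbf Q\le P}\kappa^{-1}\log\det(\bI+\mathbf Q\mathbf W).
\]
The strong converse for parallel Gaussian channels \cite{Poly} states that, under a peak power constraint, the error probability tends to one at any fixed rate above $C(\mathbf W,P)$. By Fatou's lemma and the continuity of $C$ in $P$,
\[
\sum_k\epsilon_k\ge\PP\Big\{C(\mathbf W,P)<\sum_kR_k\Big\}.
\]
We have $\det(\bI+\mathbf Q\mathbf W)=\det\mathbf W\,\det(\mathbf W^{-1}+\mathbf Q)$. The arithmetic--geometric mean inequality gives
\[
C(\mathbf W,P)\le D+\frac M\kappa\log\frac{P+\operatorname{tr}\mathbf W^{-1}}{M}.
\]
A second use of Fatou's lemma gives $\liminf\sum_k\epsilon_k(P)\ge\PP\{D<q\}=F(q)$.

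(b) Choose $\delta>0$ such that $q'=q+K\delta$ satisfies $F(q')<\sum_k\epsilon_k$. In mode $j$, place user $j$ in the bottom layer and the other users above it in any order. Use white Gaussian layers. Let $Q_i$ be the total power of the lowest $i$ layers, and set
\[
\frac M\kappa\log\frac{Q_1}M=R_j-q',\qquad \frac M\kappa\log\frac{Q_{i+1}}{Q_i}=R_k+\delta ,
\]
where $k$ is the user in layer $i+1$ from the bottom. Then $Q_K\le P$ for large $P$.

Let $\mu$ be the least eigenvalue of $\mathbf W$. When the lower layers are treated as noise, the layer of user $k\ne j$ supports the rate
\[
\frac1\kappa\log\frac{\det(\bI+Q_{i+1}\mathbf W/M)}{\det(\bI+Q_i\mathbf W/M)}\ge R_k+\delta-\frac M\kappa\log\Big(1+\frac M{Q_1\mu}\Big).
\]
Since $Q_1\to\infty$, this exceeds $R_k$ with probability tending to one, at every receiver. Once these layers are removed, the bottom layer supports a rate greater than $R_j-q'+D$. Hence user $j$ fails with probability at most $F(q')+o(1)$, and every other user fails with probability $o(1)$.

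Choose mode $j$ with a rational probability close to $\epsilon_j/\sum_k\epsilon_k$, and announce it in the preamble. The random coding argument of Proposition~\ref{pr:ach} then gives user $j$ an error probability below $\epsilon_j$ for large $P$.
\end{proof}

\section{Design Examples}

\begin{exam}\label{ex:strict}
Consider two users with the same rate, so that $s_1=s_2=s$, and the same function $G$. Let both have the target $\epsilon=G(\tau_0)$, where $G'(\tau_0)<0$. The fixed-order region requires the power $\Psi(\tau_0,\tau_0)=s(2+s)\tau_0$.

Fix $0<\gamma<s/(2+s)$. Use the mode $\big(\tau_0+(\gamma+1)u,\ \tau_0+(\gamma-1)u\big)$ and its mirror image with equal probability. Each user has error probability $\epsilon+\gamma uG'(\tau_0)+o(u)$. Both modes have power
\[
\Psi(\tau_0,\tau_0)-u\big(s^2-\gamma s(2+s)\big).
\]
For small $u>0$, the errors and the peak power both decrease strictly. Under Rayleigh fading this applies to every $\epsilon\in(0,1)$ and every rate.
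\end{exam}

\begin{exam}\label{ex:ray}
Consider $K$ identical users on complex Rayleigh channels with $M=1$, each with rate $R_0$ and the same error target. Here $d=1$ and $\beta=1/2$. By symmetry and convexity, the minimizer in \eqref{eq:rel} is the barycenter of $\mathcal P$. As the target tends to zero, the ratio of the fixed-order power to the least possible power tends to
\[
\frac{K\sum_kc_k^\pi}{\big(\sum_k\sqrt{c_k^\pi}\big)^2}=K\,\frac{\tanh u}{\tanh Ku},\qquad u=\frac{R_0\ln2}{4}.
\]
This is $1.3$ dB for two users at 4 bits per channel use each, and $4.3$ dB for eight users at 2 bits each. As $R_0\to\infty$ it tends to $K$, which is worth $\log K$ bits of sum rate. The gain needs no channel feedback. It arises because most of the outage risk in a frame is carried by the bottom layers, and the users take turns there.
\end{exam}

\section{Summary}

We have determined the $\epsilon$-capacity region of the slow fading Gaussian downlink with a single-antenna base station, and of its isotropic multi-antenna version under an average power constraint. Almost every codeword of an arbitrary code is no better than some superposition mode, and a random choice among modes is optimal. The gaps in \cite[Chapter 6]{Qiu} are therefore measured against a benchmark that can itself be exceeded.

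Our multi-antenna results are only asymptotic in three cases: peak power, non-isotropic fading, and channel matrices of rank at least two. In the last case we also require identical user statistics. The exact regions for these cases are not determined here.

\appendix
\section{Two Useful Lemmas}\label{app}

\subsection{A Strong Converse for a Subset of the Messages}

We use Borell's reverse hypercontractive inequality \cite{Borell} in the following form. Let $\bz,\bz'$ be independent standard Gaussian vectors, let $\varphi\ge0$, and let $0<\eta<1$. Then
\begin{equation}\label{eq:borell}
\E_{\bz}\log\E_{\bz'}\,\varphi\big(\sqrt{1-\eta}\,\bz+\sqrt\eta\,\bz'\big)\ge\frac1\eta\log\E\big[\varphi(\bz)^\eta\big].
\end{equation}
We write $\Psi_{R'}$ for the function \eqref{eq:psi} computed with the rates $R'$.

\begin{lemm}\label{lem:subset}
Let $\mathcal S$ be a set of at least $\rho\prod_kN_k$ message tuples, with $\rho>0$, and suppose that $\|\bv(w)\|^2\le np$ on $\mathcal S$. Let $\alpha\in[0,\infty)^K$ and $0<\eta<1$. For each $k$ with $\alpha_k>0$, suppose that some randomized decoder recovers $w_k$ from $\bv(w)+\sqrt{\alpha_k}\,\bz$ with probability at least $\eta$, for every $w\in\mathcal S$. If
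\[
0<nR_k'\le\log N_k-\log\frac1\rho-\frac1\eta\log\frac1\eta\qquad\text{for all }k,
\]
then $(1-\eta)\Psi_{R'}(\alpha)\le p$.
\end{lemm}

\begin{proof}
We may assume that $\alpha\ne0$. Relabel the users so that $\alpha_1\ge\cdots\ge\alpha_m>0$ and the remaining entries vanish. Let $\mathsf W$ be uniform on $\mathcal S$, and write $\mathsf W^k=(\mathsf W_1,\ldots,\mathsf W_k)$. For $k\le m$, put $b_k=(1-\eta)\alpha_k$ and $\mathsf Y_k=\bv(\mathsf W)+\sqrt{b_k}\,\bz$.

\emph{1) Mutual information.} Let $f(i\,|\,\by)$ be the probability that decoder $k$ outputs $i$ on input $\by$. Define the probability mass function
\[
\tilde f(i\,|\,\by)=\E f\big(i\,\big|\,\by+\sqrt{\eta\alpha_k}\,\bz'\big).
\]
Fix $w\in\mathcal S$ and apply \eqref{eq:borell} to $\varphi(\bz)=f(w_k\,|\,\bv(w)+\sqrt{\alpha_k}\,\bz)$. Since $0\le\varphi\le1$, we have $\E\varphi^\eta\ge\E\varphi\ge\eta$. Gibbs' inequality then gives
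\[
H(\mathsf W_k\,|\,\mathsf Y_k)\le-\E\log\tilde f(\mathsf W_k\,|\,\mathsf Y_k)\le\frac1\eta\log\frac1\eta .
\]
The chain rule gives
\[
H(\mathsf W_k\,|\,\mathsf W^{k-1})\ge\log|\mathcal S|-\sum_{j\ne k}\log N_j\ge\log N_k-\log\frac1\rho .
\]
Consequently $I(\mathsf W_k;\mathsf Y_k\,|\,\mathsf W^{k-1})\ge nR_k'$.

\emph{2) Entropy powers.} Let $\mathcal N(\mathsf Y\,|\,\mathsf V)=2^{\kappa h(\mathsf Y|\mathsf V)/n}/(\kappa\pi e)$, where $\pi$ and $e$ here denote the usual constants. Gaussian noise of variance $b$ has entropy power $b$. Define
\[
u_k=\mathcal N(\mathsf Y_k\,|\,\mathsf W^{k-1})-b_k\quad(k\le m),\qquad u_{m+1}=0 .
\]
The conditional entropy power inequality gives $\mathcal N(\mathsf Y_k\,|\,\mathsf W^k)\ge u_{k+1}+b_k$ for $k<m$. For $k=m$ this holds because $h(\mathsf Y_m\,|\,\mathsf W^m)\ge h(\sqrt{b_m}\,\bz)$. By the first step,
\[
u_k+b_k\ge2^{\kappa R_k'}(u_{k+1}+b_k).
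\]
With $s_k'=2^{\kappa R_k'}-1$, this reads $u_k\ge s_k'b_k+(1+s_k')u_{k+1}$. Iterating yields $u_1\ge(1-\eta)\Psi_{R'}(\alpha)$. Finally, the maximum entropy bound gives $u_1\le p$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:msg}}

\emph{1) Constants.} Choose $\eta\in(0,\delta]$ so small that
\begin{equation}\label{eq:eta}
\frac{1+\eta}{(1-\eta)^2}(x+\eta)+\eta S\le x+\delta\qquad\text{for all }x\in[0,B].
\end{equation}
Put $\xi_0=0$ and $\xi_j=\eta(1+\eta)^{j-1}$ for $j\ge1$. Choose $j_*$ such that $(1-\eta)^2s_k\xi_{j_*}>B+1$ for all $k$. Let
\[
C=(j_*+1)^K(\lceil B/\eta\rceil+1),\qquad\rho=\delta/C ,
\]
and
\[
R_k'=R_k-\delta_0-\frac1n\Big(\log\frac1\rho+\frac1\eta\log\frac1\eta\Big).
\]
Choose $\delta_0$ and $n_0$ so that, for all $n\ge n_0$, every $R_k'$ is positive and $\Psi_{R'}\ge(1-\eta)\Psi$. This is possible because the finitely many coefficients $c_k^\pi$ are positive and continuous in the rates. None of these constants depends on the code or on the measures $m_k$.

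\emph{2) One decoder for each range of gains.} Define the cells
\[
I_j=\{g:\xi_j\le1/g<\xi_{j+1}\}\quad(1\le j<j_*),\qquad I_{j_*}=\{g:1/g\ge\xi_{j_*}\},
\]
where $1/0=\infty$. If $m_k(I_j)>0$, let
\[
q_k(w,j)=\frac1{m_k(I_j)}\int_{I_j}\sigma_k(w,g)\,dm_k(g).
\]
This is the success probability of the following decoder, which does not depend on $w$ and observes $\by=\bv(w)+\sqrt{\xi_j}\,\bz$. It draws $g$ from $m_k$ conditioned on $I_j$. It then runs the decoder of user $k$ on $g$ and $\sqrt g\,\by+\sqrt{1-g\xi_j}\,\bz'$, where $\bz'$ is fresh noise.

Let $j_k(w)$ be the largest $j$ with $m_k(I_j)>0$ and $q_k(w,j)\ge\eta$. Put $j_k(w)=0$ if there is no such $j$.

\emph{3) Classes of messages.} Group the tuples with $\|\bv(w)\|^2\le nB$ according to the value of
\[
\big(j_1(w),\ldots,j_K(w),\ \lceil\|\bv(w)\|^2/(n\eta)\rceil\big).
\]
There are at most $C$ classes. Call a class exceptional if it contains less than a fraction $\rho$ of all tuples. The exceptional classes together contain at most a fraction $\delta$.

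Let $w$ belong to a class that is not exceptional. Apply Lemma~\ref{lem:subset} to this class, with $\alpha_k=\xi_{j_k(w)}$ and $p=\eta\lceil\|\bv(w)\|^2/(n\eta)\rceil$. It gives
\begin{equation}\label{eq:class}
(1-\eta)^2\Psi(\alpha)\le\frac{\|\bv(w)\|^2}n+\eta\le B+1 .
\end{equation}
Since $\Psi(\alpha)\ge s_k\alpha_k$, the choice of $j_*$ forces $j_k(w)<j_*$ for every $k$.

\emph{4) The mode.} Set $\tau_k=(1+\eta)\alpha_k+\eta$. Then $\Psi(\tau)=(1+\eta)\Psi(\alpha)+\eta S$, so \eqref{eq:eta} and \eqref{eq:class} give the first inequality in \eqref{eq:msg}.

Moreover, $\tau_k\ge\xi_{j_k(w)+1}$. The set $\{g:\tau_kg<1\}$ is therefore contained in the union of the cells $I_j$ with $j>j_k(w)$. On each such cell, the integral of $\sigma_k(w,\cdot)$ is at most $\eta\,m_k(I_j)$. Summing over these cells gives the second inequality in \eqref{eq:msg}. \hfill$\blacksquare$

\end{document}
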